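\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Spec}{\mathrm{Spec}}

\begin{document}

\title[Real points of smooth schemes over the integers]{The real points of a smooth projective scheme over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth projective scheme over $\Z$ may have no real point, hence no section: this happens for the quadrics attached to the lattices $E_7$ and $E_8$. We consider the smooth projective $\Z$-schemes whose fiber at $2$ has Hodge numbers $h^{p,q}=0$ for $p\neq q$, for example those with geometrically cellular generic fiber. We show that the Borel spectral sequence of complex conjugation on such a scheme has no non-zero differential before $d_7$. It follows that $5$ is the least relative dimension of a scheme of this class without real points, and that the real locus is maximal in the sense of Smith theory in relative dimension at most $4$. The proof compares a global and a $2$-adic splitting of \'etale cohomology by means of the reciprocity law for the Brauer group.
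\end{abstract}

\maketitle

\section{Introduction}

Poonen has asked in \cite{MO} whether every non-empty smooth proper scheme over $\Z$ has a section. Buzzard answered in the negative: the quadric defined by the lattice $E_8$ is smooth of relative dimension $6$ over $\Z$ and has no real point. The lattice $E_7$ gives an example of relative dimension $5$ in the same way. Two problems remain. One is to understand when this archimedean obstruction can occur, and in particular whether it occurs in smaller dimension. The other, raised by Dalawat in \cite{Dalawat}, is to decide whether there is any obstruction besides the local ones.

The main general restriction on a smooth proper $\Z$-scheme $X$ is the theorem of Fontaine \cite{Fontaine} and Abrashkin \cite{Abrashkin}: one has $H^q(X_{\C},\Omega^p)=0$ for $p\neq q$ and $p+q\leq3$. For further results we refer to \cite{Schroer} and \cite{BMP} in the case of surfaces, and to \cite{Chenevier} in the case of hypersurfaces. Information on Hodge numbers and on Galois representations is not enough to produce real points. For instance, a conic without real points has the same cohomology groups as $\mathbb{P}^1$, as Galois modules. The difference lies in the way these groups are glued in the complex $R\Gamma$. The aim of this paper is to control this gluing for the following class of schemes.

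\begin{defn}\label{defn-T}
Let $X$ be a connected smooth projective scheme over $\Z$. We say that $X$ is \emph{of Tate type at $2$} if
$$H^q(X_{\F_2},\Omega^p)=0\mbox{ for all $p\neq q$.}$$
\end{defn}

This holds if $X_{\bar{\Q}}$ is cellular. In relative dimension at most $3$, it holds if and only if the Hodge cohomology of $X$ has no $2$-torsion (see Proposition \ref{prop-examples}). We set $b_i:=\dim_{\Q}H^{2i}(X(\C),\Q)$, and we write $b_*(M)$ for the sum of the mod $2$ Betti numbers of a space $M$. Our main result is the following.

\begin{thm}\label{thm-main}
Let $X$ be a connected smooth projective $\Z$-scheme of relative dimension $d$, of Tate type at $2$. Let $G=\mathrm{Gal}(\C/\R)$.
\begin{enumerate}
\item In the spectral sequence
$$H^a(G,H^b(X(\C),\F_2))\Longrightarrow H_G^{a+b}(X(\C),\F_2)$$
one has $d_r=0$ for $2\leq r\leq6$.
\item There are polynomials $S$ and $Q_k$ with non-negative integral coefficients such that
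$$\sum_{i}b_it^i=S(t)+\sum_{k\geq3}(1+t^k)Q_k(t)\quad\mbox{and}\quad S(1)=b_*(X(\R)).$$
\item If $d\leq4$, then $b_*(X(\R))=b_*(X(\C))$. In particular $X(\R)\neq\emptyset$.
\item If $d=5$ and $X(\R)=\emptyset$, then $X(\C)$ has the Betti numbers of $\mathbb{P}^5(\C)$.
\end{enumerate}
\end{thm}

The quadric of $E_7$ is of Tate type at $2$, so the bound in (3) is optimal. This answers the question of the least dimension for the class of Definition \ref{defn-T}. We do not know how to remove the hypothesis at $2$, and we do not settle the question of \cite{Dalawat}.

The proof is modeled on the classical argument for quadratic forms, where the Clifford invariant of a unimodular form is trivial at every prime and therefore at infinity. Brauer classes also appear as differentials in Kahn's spectral sequences for geometrically cellular varieties \cite{Kahn}. Here we do not assume that the cohomology is spanned by algebraic cycles. In Section \ref{sect-local}, we use the work of Bloch and Kato \cite{BK} to lift cohomology classes integrally over $\Q_2$. In Section \ref{sect-global}, we lift them rationally over $\Z[1/2]$ and we show that the two liftings agree, by the argument of Deligne's degeneration criterion \cite{Deligne}. The reciprocity law then gives the vanishing of $d_3$ at the real place. Section \ref{sect-real} contains the proof of Theorem \ref{thm-main} and some examples.

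\section{Preliminaries}

We write $\Z/2^r(i):=\mu_{2^r}^{\otimes i}$. \'Etale cohomology with coefficients in $\Z_2(i)$ is the projective limit over $r$ of the cohomology with coefficients in $\Z/2^r(i)$. Whenever we use it, the groups at finite level are finite, so that exact sequences and spectral sequences pass to the limit.

\subsection{The cohomology of $\Z[1/2]$}\label{subsect-U}

Let $U=\Spec(\Z[1/2])$, and let $F$ be a finite locally constant sheaf of $2$-power order on $U$. The groups $H^a(U,F)$ are finite. For $a\geq3$ one has $H^a(U,F)\simeq H^a(\R,F)$, hence this group is killed by $2$ (see \cite{Milne} I.4.10 and II.2). The field $\Q_2$ has cohomological dimension $2$, and $H^2(\Q_2,\Z/2^r(1))=\Z/2^r$.

\begin{lem}\label{lem-Br}
The group $H^2(U,\Z/2^r(1))$ is killed by $2$, and it injects into $H^2(\Q_2,\Z/2^r(1))$.
\end{lem}
\begin{proof}
Since $\mathrm{Pic}(U)=0$, this group is $\Br(U)[2^r]$. By class field theory, $\Br(U)$ is the kernel of the sum of the invariants $\Br(\Q_2)\oplus\Br(\R)\rightarrow\Q/\Z$.
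\end{proof}

\subsection{Vanishing cycles and Tate twists at the prime $2$}\label{subsect-BK}

Let $\X$ be a smooth $\Z_2$-scheme. We denote by $j:\X_{\Q_2}\rightarrow\X$ and $\iota:Y\rightarrow\X$ the inclusions of the two fibers, and we set
$$M^q:=\iota^*R^qj_*\F_2.$$
Note that $\Z/2(i)=\F_2$ for all $i$ on the generic fiber. Let $\Omega^q_{\log}\subset\Omega^q=\Omega^q_Y$ be the \'etale sheaf of logarithmic forms. Sheaves of forms of negative degree are zero. The following is \cite{BK} Corollary 1.4.1, for $p=2$ and absolute ramification index $e=1$. In this case the filtration of loc.\ cit.\ vanishes from the step $ep/(p-1)=2$ on.

\begin{thm}[Bloch--Kato]\label{thm-BK}
There is an exact sequence of \'etale sheaves on $Y$
$$0\rightarrow\Omega^{q-1}\rightarrow M^q\rightarrow\Omega^q_{\log}\oplus\Omega^{q-1}_{\log}\rightarrow0,$$
where the map $M^q\rightarrow\Omega^{q-1}_{\log}$ is the residue map.
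\end{thm}

The kernel $M_0^q$ of the residue map is therefore an extension
\begin{equation}\label{eq-M0}
0\rightarrow\Omega^{q-1}\rightarrow M_0^q\rightarrow\Omega^q_{\log}\rightarrow0.
\end{equation}

We shall use the $2$-adic \'etale Tate twists $\T_r(i)\in D^b(\X_{et},\Z/2^r)$, for $r\geq1$ and $i\geq0$. They have the following properties (see \cite{Sato} Section 4).
\begin{itemize}
\item[(a)] One has $j^*\T_r(i)=\Z/2^r(i)$. The cohomology sheaf $\mathcal{H}^q(\iota^*\T_1(i))$ is identified, by means of the adjunction map $\T_1(i)\rightarrow Rj_*\F_2$, with $M^q$ for $q<i$ and with $M^i_0$ for $q=i$. It is zero for $q>i$.
\item[(b)] There are distinguished triangles $\T_1(i)\rightarrow\T_{r+1}(i)\rightarrow\T_r(i)\rightarrow$ extending the usual ones on the generic fiber.
\item[(c)] There are products $\T_r(i)\otimes^L\T_r(i')\rightarrow\T_r(i+i')$ extending the usual ones, and $\T_r(1)\simeq\mathbb{G}_m\otimes^L\Z/2^r[-1]$. In particular, a line bundle on $\X$ has a class in $H^2(\X,\T_r(1))$ extending its first Chern class on the generic fiber.
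\end{itemize}

\subsection{The Borel spectral sequence}\label{subsect-Borel}

Let $V$ be a smooth projective real variety. The \'etale cohomology of $V$ with coefficients in $\Z/2^r(i)$ is the $G$-equivariant cohomology of $V(\C)$, and the Hochschild--Serre spectral sequence is the Borel spectral sequence (see \cite{Cox}). We write $H^*(G,\F_2)=\F_2[\omega]$, with $\omega$ of degree $1$. By the localization theorem (see \cite{Bredon} Chapter VII), restriction to the fixed points gives an isomorphism
\begin{equation}\label{eq-loc}
H_G^*(V(\C),\F_2)[\omega^{-1}]\simeq H^*(V(\R),\F_2)\otimes\F_2[\omega^{\pm1}].
\end{equation}

\section{Schemes of Tate type and the local splitting}\label{sect-local}

Let $X$ be a connected smooth projective $\Z$-scheme of relative dimension $d$. Its Stein factorization is \'etale over $\Z$, so its geometric fibers are connected by Minkowski's theorem. We set $\X:=X_{\Z_2}$, $Y:=X_{\F_2}$ and $\bar{Y}:=X_{\bar{\F}_2}$. We fix embeddings of $\bar{\Q}$ into $\C$ and into $\bar{\Q}_2$.

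\subsection{Examples}

\begin{prop}\label{prop-examples}
If $X_{\bar{\Q}}$ has a filtration by closed subschemes whose successive differences are disjoint unions of affine spaces, then $X$ is of Tate type at $2$. If $d\leq3$, then $X$ is of Tate type at $2$ if and only if the groups $H^q(X,\Omega^p_{X/\Z})$ have no $2$-torsion.
\end{prop}
\begin{proof}
In the first case, the diagonal of $X_{\bar{\Q}}$ is rationally equivalent to a sum of exterior products of cycles (\cite{Fulton} Example 1.10.2). By specialization (\cite{Fulton} Section 20.3), the diagonal of $\bar{Y}$ is rationally equivalent to such a sum as well. Correspondences act on Hodge cohomology in any characteristic (see \cite{CR}). It follows that the Hodge cohomology of $\bar{Y}$ is spanned by classes of cycles, and these classes have type $(p,p)$.

Assume that $d\leq3$. By the theorem of Fontaine and Abrashkin and by Serre duality, $H^q(X,\Omega^p_{X/\Z})$ is finite for $p\neq q$. The second assertion then follows from the exact sequences
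$$0\rightarrow H^q(X,\Omega^p_{X/\Z})/2\rightarrow H^q(Y,\Omega^p)\rightarrow H^{q+1}(X,\Omega^p_{X/\Z})[2]\rightarrow0.$$
\end{proof}

\emph{From now on we assume that $X$ is of Tate type at $2$.} We set
$$N^i:=H^{2i}(X_{\bar{\Q}},\Z_2(i)).$$

\subsection{The cohomology of the geometric fibers}

\begin{lem}\label{lem-free}
One has $\dim H^i(Y,\Omega^i)=b_i$. The $\Z_2$-module $N^i$ is free of rank $b_i$, and $H^n(X_{\bar{\Q}},\Z_2)=0$ for $n$ odd.
\end{lem}
\begin{proof}
By semicontinuity, $H^q(X_{\C},\Omega^p)=0$ for $p\neq q$. The Euler characteristic of $\Omega^p$ is the same on all fibers, hence $X_{\C}$ and $Y$ have the same Hodge numbers. This proves the first assertion. We have
$$\dim H^n(X_{\bar{\Q}},\F_2)\leq\dim H^n_{dR}(Y)\leq\sum_{p+q=n}\dim H^q(Y,\Omega^p)=\dim H^n(X(\C),\Q),$$
where the first inequality holds for any smooth proper $\Z_2$-scheme by \cite{BMS} Theorem 1.1. The universal coefficient formula shows that $H^*(X_{\bar{\Q}},\Z_2)$ is torsion free, and the lemma follows.
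\end{proof}

\begin{lem}\label{lem-log}
The group $H^a(\bar{Y},\Omega^q_{\log})$ is zero for $a\neq q$, and it has order $2^{b_q}$ for $a=q$. The group $H^a(Y,\Omega^q_{\log})$ is zero for $a\notin\{q,q+1\}$, and it has order at most $2^{b_q}$ for $a=q$.
\end{lem}
\begin{proof}
Let $B^q\subset Z^q\subset\Omega^q$ be the sheaves of exact and of closed forms on $\bar{Y}$, and let $C$ be the Cartier operator. We have exact sequences
$$0\rightarrow B^q\rightarrow Z^q\xrightarrow{C}\Omega^q\rightarrow0\quad\mbox{and}\quad0\rightarrow Z^q\rightarrow\Omega^q\rightarrow B^{q+1}\rightarrow0.$$
We first show that each $B^q$ has zero cohomology. Suppose that $H^a(B^q)=0$ for $a\geq q$, as is the case for $q=0$. The first sequence gives $H^a(Z^q)=0$ for $a>q$, and the second gives $H^a(B^{q+1})=0$ for $a\geq q+1$. Suppose now that $H^a(B^{q+1})=0$ for $a<q+1$, as is the case for $q=d$. The second sequence gives $H^a(Z^q)=0$ for $a<q$, and the first gives $H^a(B^q)=0$ for $a<q$. These two inductions prove the claim.

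Hence both the inclusion and $C$ induce bijections $H^a(Z^q)\rightarrow H^a(\Omega^q)$. These groups vanish for $a\neq q$, and $C$ defines a bijective inverse-Frobenius-linear operator on the $b_q$-dimensional $\bar{\F}_2$-vector space $H^q(\bar{Y},\Omega^q)$. For such an operator, $1-C$ is surjective with kernel of order $2^{b_q}$. The assertion for $\bar{Y}$ now follows from the exact sequence of \'etale sheaves
$$0\rightarrow\Omega^q_{\log}\rightarrow Z^q\xrightarrow{1-C}\Omega^q\rightarrow0.$$
The assertion for $Y$ follows from the Hochschild--Serre spectral sequence, since $\F_2$ has cohomological dimension $1$.
\end{proof}

\subsection{The Galois action}

Let $K$ be the maximal unramified extension of $\Q_2$, and let $R$ be its ring of integers. We still denote by $\T_r(i)$ the pull-back of this complex to $\X_R$.

\begin{prop}\label{prop-R}
For any $i\geq0$ and $r\geq1$, the restriction map
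$$H^{2i}(\X_R,\T_r(i))\longrightarrow H^{2i}(X_{\bar{\Q}_2},\Z/2^r(i))=N^i/2^r$$
is bijective.
\end{prop}
\begin{proof}
By Theorem \ref{thm-BK}, sequence (\ref{eq-M0}) and Lemma \ref{lem-log}, the groups $H^a(\bar{Y},M^q)$ and $H^a(\bar{Y},M^q_0)$ vanish unless $a\in\{q-1,q\}$. Moreover, the kernels of the surjections of $M^q$ and of $M_0^q$ onto $\Omega^q_{\log}$ have cohomology in degree $q-1$ only. Hence the maps
\begin{equation}\label{eq-iso}
H^q(\bar{Y},M_0^q)\longrightarrow H^q(\bar{Y},M^q)\longrightarrow H^q(\bar{Y},\Omega^q_{\log})
\end{equation}
are bijective. Proper base change gives spectral sequences
\begin{eqnarray*}
H^a(\bar{Y},M^q)&\Longrightarrow&H^{a+q}(X_K,\F_2),\\
H^a(\b{Y},\mathcal{H}^q(\iota^*\T_1(i)))&\Longrightarrow&H^{a+q}(\X_R,\T_1(i)),
\end{eqnarray*}
where the cohomology on the left is taken on the geometric special fiber. The differential $d_s$ increases $a-q$ by $2s-1\geq3$, so both degenerate at $E_2$. In total degree $2i$, only the term $a=q=i$ can be non-zero. In the second spectral sequence we have $q\leq i$, so there is no term of larger total degree. Using (\ref{eq-iso}), we obtain
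\begin{equation}\label{eq-vanish}
H^{2i+1}(\X_R,\T_1(i))=0
\end{equation}
and an isomorphism $H^{2i}(\X_R,\T_1(i))\simeq H^{2i}(X_K,\F_2)$ of groups of order $2^{b_i}$.

The field $K$ has cohomological dimension $1$, and $H^{2i-1}(X_{\bar{\Q}_2},\F_2)=0$. Hence $H^{2i}(X_K,\F_2)$ injects into $N^i/2$. Comparing orders, we obtain the proposition for $r=1$.

By (\ref{eq-vanish}) and property (b) of Section \ref{subsect-BK}, the group $H^{2i}(\X_R,\T_r(i))$ surjects onto $H^{2i}(\X_R,\T_1(i))=N^i/2$. It therefore surjects onto $N^i/2^r$, by Nakayama's lemma. On the other hand, property (b) shows that its order is at most $2^{rb_i}$, which is the order of $N^i/2^r$.
\end{proof}

\begin{cor}\label{cor-trivial}
The group $\mathrm{Gal}(\bar{\Q}/\Q)$ acts trivially on $N^i$.
\end{cor}
\begin{proof}
The action is unramified at the odd primes by smooth and proper base change. It is unramified at $2$, because every class in $N^i/2^r$ comes from $X_K$ by Proposition \ref{prop-R}. We conclude by Minkowski's theorem.
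\end{proof}

Consequently we have isomorphisms of Galois modules
\begin{equation}\label{eq-rows}
H^{2q}(X_{\bar{\Q}},\Z/2^r(i))\simeq N^q\otimes\Z/2^r(i-q)
\end{equation}
with trivial action on $N^q$, and the cohomology in odd degrees is zero.

\subsection{The local splitting}

We fix an ample line bundle on $X$, and we denote by $L$ the cup product with its first Chern class. In view of (\ref{eq-rows}), the Hochschild--Serre spectral sequence over $\Q_2$ degenerates. Since $H^2(\Q_2,\Z/2^r(1))=\Z/2^r$, it gives an exact sequence
\begin{equation}\label{eq-local}
0\rightarrow N^{i-1}\rightarrow H^{2i}(X_{\Q_2},\Z_2(i))\rightarrow N^i\rightarrow0,
\end{equation}
and a similar one modulo $2^r$. These sequences are compatible with $L$, since $L$ is induced by a morphism of complexes of Galois modules.

\begin{prop}\label{prop-local}
The sequences \emph{(\ref{eq-local})} have $\Z_2$-linear splittings
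$$s:N^i\longrightarrow H^{2i}(X_{\Q_2},\Z_2(i))$$
such that $s\circ L=L\circ s$.
\end{prop}
\begin{proof}
We claim that the map $H^{2i}(\X,\T_r(i))\rightarrow N^i/2^r$ is bijective. The group $\mathrm{Gal}(K/\Q_2)$ has cohomological dimension $1$, so $H^{2i}(\X,\T_r(i))$ surjects onto the invariants in $H^{2i}(\X_R,\T_r(i))$. By Proposition \ref{prop-R} and Corollary \ref{cor-trivial}, our map is surjective.

By property (b), it remains to see that $H^{2i}(\X,\T_1(i))$ has order at most $2^{b_i}$. We use the spectral sequence
$$H^a(Y,\mathcal{H}^q(\iota^*\T_1(i)))\Longrightarrow H^{a+q}(\X,\T_1(i)).$$
For $q<i$, Theorem \ref{thm-BK} and Lemma \ref{lem-log} show that $H^a(Y,M^q)=0$ for $a>q+1$. These rows contribute only in total degree at most $2i-1$. For $q=i$, sequence (\ref{eq-M0}) shows that $H^i(Y,M^i_0)$ injects into $H^i(Y,\Omega^i_{\log})$, which has order at most $2^{b_i}$. This proves the claim.

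The image $A^i_r$ of $H^{2i}(\X,\T_r(i))$ in $H^{2i}(X_{\Q_2},\Z/2^r(i))$ therefore maps bijectively onto $N^i/2^r$. By property (b), $A^i_{r+1}$ maps to $A^i_r$. By property (c), we have $LA^i_r\subset A^{i+1}_r$. We define $s$ as the projective limit of the inverse bijections $N^i/2^r\rightarrow A^i_r$.
\end{proof}

\section{The global splitting and the reciprocity law}\label{sect-global}

We set $N^i_{\Q}:=N^i\otimes\Q$. By (\ref{eq-rows}), the Leray spectral sequence of $X_U\rightarrow U$ reads
\begin{equation}\label{eq-Leray}
E_2^{a,2q}=N^q\otimes H^a(U,\Z_2(i-q))\Longrightarrow H^{a+2q}(X_U,\Z_2(i)),
\end{equation}
the odd rows being zero. There is a similar spectral sequence modulo $2^r$.

\subsection{Comparison of the two splittings}

\begin{lem}\label{lem-global}
The map $H^{2i}(X_U,\Z_2(i))\otimes\Q\rightarrow N^i_{\Q}$ is bijective.
\end{lem}
\begin{proof}
The terms of (\ref{eq-Leray}) with $a\geq3$ are killed by $2$ (see Section \ref{subsect-U}). So is the term $E_2^{2,2i-2}$, by Lemma \ref{lem-Br}.
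\end{proof}

Composing the inverse of this bijection with the restriction to $X_{\Q_2}$, we obtain a rational splitting of (\ref{eq-local})
$$g:N^i_{\Q}\longrightarrow H^{2i}(X_{\Q_2},\Z_2(i))\otimes\Q.$$
It commutes with $L$ by construction.

\begin{prop}\label{prop-compare}
One has $g=s\otimes\Q$.
\end{prop}
\begin{proof}
By (\ref{eq-local}), the difference $\delta:=g-s$ is a family of linear maps $N^i_{\Q}\rightarrow N^{i-1}_{\Q}$ commuting with $L$. By the Lefschetz decomposition, it is enough to show that $\delta$ vanishes on primitive classes. This is clear for $i=0$. Let $x\in N^i_{\Q}$ be primitive, with $2\leq2i\leq d$. Then $L^{d-2i+1}x=0$, hence
$$L^{d-2i+1}\delta(x)=0.$$
But $L^{d-2i+2}$ is injective on $N^{i-1}_{\Q}$ by the hard Lefschetz theorem. We obtain $\delta(x)=0$.
\end{proof}

\subsection{The differentials at the real place}

We consider the Borel spectral sequence
\begin{equation}\label{eq-Borel}
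E_2^{a,2q}=N^q\otimes H^a(G,\Z_2(i-q))\Longrightarrow H^{a+2q}_G(X(\C),\Z_2(i)).
\end{equation}

\begin{thm}\label{thm-survive}
Any element of $N^i=E_2^{0,2i}$ survives to the page $E_7$ of \emph{(\ref{eq-Borel})}.
\end{thm}
\begin{proof}
Let $y\in N^i$. The differentials of even index vanish because the odd rows are zero. The group $G$ acts trivially on $\Z_2(2)$, so that $H^5(G,\Z_2(2))=0$ and the target of $d_5$ is zero. It remains to show that $d_3(y)=0$.

By Lemma \ref{lem-global}, there exist $m\geq1$ and a class $u\in H^{2i}(X_U,\Z_2(i))$ mapping to $2^my$. The middle group of (\ref{eq-local}) is torsion free, hence Proposition \ref{prop-compare} gives
\begin{equation}\label{eq-u}
u|_{X_{\Q_2}}=2^ms(y).
\end{equation}
Let $\bar{u}\in H^{2i}(X_U,\Z/2^m(i))$ be the reduction of $u$, and let $F^{\bullet}$ be the Leray filtration. The class $\bar{u}$ maps to zero in $N^i/2^m$, so it lies in $F^1=F^2$. The term of bidegree $(2,2i-2)$ receives no differential, and we have an inclusion
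$$F^2/F^3\subset N^{i-1}\otimes H^2(U,\Z/2^m(1)).$$
By Lemma \ref{lem-Br}, this group injects into $N^{i-1}\otimes H^2(\Q_2,\Z/2^m(1))$, which is the corresponding graded piece for $X_{\Q_2}$. By (\ref{eq-u}), the restriction of $\bar{u}$ to $X_{\Q_2}$ is zero. Therefore $\bar{u}\in F^3$, and the same is true of its restriction to $X_{\R}$.

Let $P$ be the complex of $G$-modules $R\Gamma(X(\C),\Z_2(i))$, and set $P':=\tau_{\geq2i-2}P$. The cohomology of $P$ is torsion free, hence
$$P'\otimes^L\Z/2^m\simeq\tau_{\geq2i-2}(P\otimes^L\Z/2^m).$$
The subgroup $F^3$ of $\mathbb{H}^{2i}(G,P\otimes^L\Z/2^m)$ is the kernel of the map to $\mathbb{H}^{2i}(G,P'\otimes^L\Z/2^m)$. Thus the image $u'\in\mathbb{H}^{2i}(G,P')$ of $u$ has zero reduction modulo $2^m$, and we can write $u'=2^mv$ with $v\in\mathbb{H}^{2i}(G,P')$. Since $N^i$ is torsion free, $v$ maps to $y$.

It follows that $d_3(y)=0$ in the hypercohomology spectral sequence of $P'$. The morphism $P\rightarrow P'$ induces an isomorphism on the rows $2i$ and $2i-2$ of the page $E_2=E_3$. Hence $d_3(y)=0$ in (\ref{eq-Borel}).
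\end{proof}

\section{Application to the real locus}\label{sect-real}

\subsection{Proof of Theorem \ref{thm-main}}

\subsubsection{}
By (\ref{eq-rows}), the Borel spectral sequence with coefficients in $\F_2$ has second page
$$E_2=\F_2[\omega]\otimes\bigoplus_iN^i/2,$$
and its differentials are $\F_2[\omega]$-linear. Reduction modulo $2$ maps (\ref{eq-Borel}) to this spectral sequence. By Theorem \ref{thm-survive}, the generators $N^i/2$ survive to $E_7$. Hence $E_2=E_7$, which is assertion (1).

\subsubsection{}
We invert $\omega$. Each row of each page is now a graded module over $\F_2[\omega^{\pm1}]$, hence a free module, and row $2i$ of the second page has rank $b_i$. Let $Q_{k,i}$ be the rank of the differential $d_{2k+1}$ from row $2(i+k)$ to row $2i$, and let $S_i$ be the rank of row $2i$ of $E_{\infty}$. We set
$$Q_k(t):=\sum_iQ_{k,i}t^i\quad\mbox{and}\quad S(t):=\sum_iS_it^i.$$
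Passing from $E_{2k+1}$ to the next page subtracts $(1+t^k)Q_k(t)$ from the generating polynomial of the ranks of the rows. We have $Q_1=Q_2=0$ by assertion (1), and $S(1)=b_*(X(\R))$ by (\ref{eq-loc}). This proves (2). Note that
\begin{equation}\label{eq-range}
Q_{k,i}\neq0\ \Longrightarrow\ k\geq3,\ i\geq0\mbox{ and }i+k\leq d.
\end{equation}

\subsubsection{}
If $d\leq2$, then all the $Q_k$ vanish by (\ref{eq-range}), and (3) holds. Assume that $d=3$ or $d=4$. Comparing the coefficients of $t^2$ and using (\ref{eq-range}), we find $S_2=b_2$. This number is positive, since the square of an ample class is non-zero. Hence $b_*(X(\R))>0$, and there exists a point $x\in X(\R)$.

Restriction to $x$ shows that $\F_2[\omega]$ injects into $H^*_G(X(\C),\F_2)$, so no non-zero differential ends in row $0$. The equivariant cycle class of $x$ restricts to the generator of $H^{2d}(X(\C),\F_2)$, so no non-zero differential starts in row $2d$. Thus $Q_{k,i}\neq0$ would imply $i\geq1$ and $i+3\leq d-1$, which is impossible for $d\leq4$. We obtain
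$$b_*(X(\R))=S(1)=\sum_ib_i=b_*(X(\C)),$$
where the last equality is given by Lemma \ref{lem-free}. This proves (3).

\subsubsection{}
Assume that $d=5$ and $X(\R)=\emptyset$. Then $S=0$. Comparing the coefficients of $t^2$ and of $t^5$, we find
$$b_2=Q_{3,2}\leq b_5=1.$$
The hard Lefschetz theorem gives $1=b_0\leq b_1\leq b_2$ and $b_i=b_{5-i}$. Hence $b_i=1$ for $0\leq i\leq5$. The odd Betti numbers vanish by Lemma \ref{lem-free}, and (4) follows.\qed

\subsection{The bound is optimal}

Let $A$ be the Cartan matrix of $E_7$, and let $X\subset\mathbb{P}^6_{\Z}$ be the quadric defined by the integral form $f(x)=\frac{1}{2}\,{}^txAx$. Since $\det A=2$, the half-discriminant of $f$ is $1$, so $X$ is smooth over $\Z$. A smooth quadric over $\bar{\Q}$ is cellular, hence $X$ is of Tate type at $2$. The form $f$ is positive definite, so that $X(\R)=\emptyset$. The identity of Theorem \ref{thm-main} (2) is here
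$$1+t+t^2+t^3+t^4+t^5=(1+t^3)(1+t+t^2).$$
Together with Proposition \ref{prop-examples}, this gives the following result.

\begin{cor}
The least relative dimension of a connected smooth projective $\Z$-scheme of Tate type at $2$ without real points is $5$. The same holds for the schemes with geometrically cellular generic fiber. A connected smooth projective $\Z$-scheme of relative dimension at most $3$ without real points must have $2$-torsion in its Hodge cohomology.
\end{cor}

One cannot allow even a single prime of bad reduction in Theorem \ref{thm-main}. The conic $x^2+y^2+z^2=0$ is smooth over $\Z[1/2]$. The conic $x^2+xy+y^2+3z^2=0$ is smooth over $\Z[1/3]$, and its fiber at $2$ is a projective line. Neither of them has a real point.

\begin{thebibliography}{99}

\bibitem{Abrashkin} V. A. Abrashkin, \emph{Modular representations of the Galois group of a local field, and a generalization of the Shafarevich conjecture}. Math. USSR-Izv. 35 (1990), 469--518.

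\bibitem{BMP} F. Bernasconi, G. Martin and Z. Patakfalvi, \emph{On surfaces with smooth projective models over $\Z$}. Preprint (2026), arXiv:2601.13277.

\bibitem{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}. Publ. Math. IH\'ES 128 (2018), 219--397.

\bibitem{BK} S. Bloch and K. Kato, \emph{$p$-adic \'etale cohomology}. Publ. Math. IH\'ES 63 (1986), 107--152.

\bibitem{Bredon} G. E. Bredon, \emph{Introduction to compact transformation groups}. Academic Press, 1972.

\bibitem{CR} A. Chatzistamatiou and K. R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}. Algebra Number Theory 5 (2011), 693--775.

\bibitem{Chenevier} G. Chenevier, \emph{On smooth projective hypersurfaces over $\Z$}. Preprint (2026), arXiv:2611.41105.

\bibitem{Cox} D. A. Cox, \emph{The \'etale homotopy type of varieties over $\R$}. Proc. Amer. Math. Soc. 76 (1979), 17--22.

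\bibitem{Dalawat} C. S. Dalawat, \emph{Smooth proper schemes over $\Z$ with points everywhere locally}. Question on MathOverflow.

\bibitem{Deligne} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}. Publ. Math. IH\'ES 35 (1968), 107--126.

\bibitem{Fontaine} J.-M. Fontaine, \emph{Sch\'emas propres et lisses sur $\Z$}. Proceedings of the Indo-French Conference on Geometry (Bombay, 1989), Hindustan Book Agency, 1993, 43--56.

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem{Kahn} B. Kahn, \emph{Motivic cohomology of smooth geometrically cellular varieties}. Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math. 67 (1999), 149--174.

\bibitem{Milne} J. S. Milne, \emph{Arithmetic duality theorems}. Second edition, BookSurge, 2006.

\bibitem{MO} B. Poonen (question) and K. Buzzard (answer), \emph{Smooth proper scheme over $\Z$}. MathOverflow, 2009.

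\bibitem{Sato} K. Sato, \emph{$p$-adic \'etale Tate twists and arithmetic duality}. Ann. Sci. \'Ecole Norm. Sup. (4) 40 (2007), 519--588.

\bibitem{Schroer} S. Schr\"oer, \emph{There is no Enriques surface over the integers}. Ann. of Math. (2) 197 (2023), 1--63.

\end{thebibliography}

\end{document}
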